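\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Tdeg}{Tdeg}
\DeclareMathOperator{\Ld}{Ld}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\allowdisplaybreaks

\begin{document}

\title[Gelfand--Kirillov transcendence degree]{Non-monotonicity of the Gelfand--Kirillov transcendence degree}
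\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a division algebra can have smaller Gelfand--Kirillov transcendence degree than one of its division subalgebras, and that the ratio of the two degrees can be arbitrarily large. We also show that this degree can differ from Zhang's lower transcendence degree. The subalgebras are the division algebras of difference operators attached to $r$ independent translations of a simple complex abelian variety of dimension $m$. They have lower transcendence degree $r+m$ and Gelfand--Kirillov transcendence degree $r+rm$. After adjoining theta functions, both degrees become $3r+m+1$. The lower transcendence degrees are computed from an isoperimetric inequality for crossed products, obtained by the method behind the linear infimum rule of Jiang and Li.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S-introduction}

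Transcendence degrees of division algebras are numerical invariants which extend the usual transcendence degree of fields. The oldest one is due to Gelfand and Kirillov \cite{GK}. For a division algebra $D$ over a field $k$ it is
$$\Tdeg(D)=\sup_V\ \inf_{b\neq 0}\ \limsup_{n\to\infty}\frac{\log\dim (k+bV)^n}{\log n},$$
where $V$ runs through the {\it subframes} of $D$, that is, the finite-dimensional subspaces containing $1$, and $b$ runs through the nonzero elements of $D$. It was introduced in 1966 in order to tell the Weyl skew fields apart. It has since been computed for the quotient division algebras of enveloping algebras, of nilpotent group algebras, and of many quantum algebras \cite{BK, Lorenz, Zhang96}.

A basic question about this invariant is whether it is monotone: does an inclusion $E\subseteq D$ of division algebras force $\Tdeg(E)\le\Tdeg(D)$? The definition gives no answer, since passing from $E$ to $D$ enlarges the range of the infimum along with that of the supremum. The question is recorded in \cite{Zhang98, YZ}, and it is one of the reasons why other transcendence degrees have been proposed.

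Zhang \cite{Zhang98} introduced the lower transcendence degree $\Ld(D)$, which measures how large an almost invariant subspace of $D$ has to be (see Definition~\ref{D-Ld}). It is monotone and satisfies $\Ld(D)\le\Tdeg(D)$. Bell \cite{Bell} used a modification of it to prove a conjecture of Small, and D'Adderio \cite{DAdderio} related it to the isoperimetric profile of an algebra. Zhang's work leaves a second question: is $\Ld(D)=\Tdeg(D)$ for every division algebra $D$? This equality has been verified for wide classes of algebras \cite{Zhang98, FSS}, and it would imply monotonicity. It would also be a linear counterpart of the theorem of Coulhon and Saloff-Coste \cite{CSC} that F{\o}lner sets in a group cannot be much smaller than balls.

In this work we answer both questions in the negative. Let $X$ be a simple complex abelian variety of dimension $m\ge1$, and let $G\cong\Zb^r$, $r\ge 1$, be a subgroup of $X(\Cb)$. Such pairs exist for all $m$ and $r$. The group $G$ acts on the function field $\Cb(X)$ by translations. We write $E(X,G)$ for the quotient division algebra of the crossed product $\Cb(X)\rtimes G$. It is finitely generated as a division algebra over $\Cb$.

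\begin{theorem} \label{T-main E}
One has $\Ld(E(X,G))=r+m$ and $\Tdeg(E(X,G))=r+rm$.
\end{theorem}

Thus two independent translations of an elliptic curve already give a division algebra with $\Ld=3$ and $\Tdeg=4$. For $r=1$ the two degrees agree. That case belongs to the theory of twisted homogeneous coordinate rings \cite{AV, Rogalski}.

The excess of $\Tdeg$ over $\Ld$ comes from poles. Words of length $n$ have poles on about $n^r$ different translates of a divisor, and no choice of $b$ in $E(X,G)$ removes them. Theta functions have no poles, and so they provide better choices of $b$ in a larger division algebra.

\begin{theorem} \label{T-main D}
There is a finitely generated division algebra $D(X,G)$ over $\Cb$ which contains $E(X,G)$ and satisfies
$$\Ld(D(X,G))=\Tdeg(D(X,G))=3r+m+1.$$
Consequently $\Tdeg(E(X,G))>\Tdeg(D(X,G))$ whenever $(r-1)(m-2)>3$.
\end{theorem}

For $r=2$ and $m=6$ we get a division algebra with $\Tdeg=13$ containing one with $\Tdeg=14$. For $r=m$ the two values are $4m+1$ and $m^2+m$.

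Our approach to $\Ld$ comes from the work of Jiang and Li on Sylvester rank functions \cite{JL}. They treat field extensions and crossed products by amenable groups as instances of one notion of amenable extension, and they build F{\o}lner subspaces for a tower of field extensions by multiplying those of its steps \cite[Section 9.1]{JL}. Doing this for the tower $\Cb\subseteq\Cb(X)\subseteq\Cb(X)\rtimes G$ yields F{\o}lner subspaces which are much smaller than the powers of any generating subspace when $r\ge2$. In the other direction, the submodularity argument in their linear infimum rule \cite[Lemma 6.3]{JL} leads to the following inequality, which supplies all our lower bounds for $\Ld$. The notation is explained in Section~\ref{S-preliminary}.

\begin{theorem} \label{T-main isoperimetric}
Let $G=\Zb^r$ act on a field $K\supseteq k$ by $k$-automorphisms $\sigma_g$. Let $U$ be a subframe of $K$ and put $V=U+kt_1+\dots+kt_r$. Let $s,n\in\Nb$ and $h_1,\dots,h_s\in[0,n]^r$. If a nonzero finite-dimensional subspace $W$ of the division algebra $K(G)$ satisfies
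$$\dim(VW)\le\Big(1+\frac{1}{4s(r+1)n}\Big)\dim(W),$$
then
$$\dim(W)\ge\frac{n^r}{4(1+12s)^s}\,\dim\big(\sigma_{h_1}(U)^n\cdots\sigma_{h_s}(U)^n\big).$$
\end{theorem}

The lower bound for $\Tdeg(E(X,G))$ needs a separate argument, which counts poles along lattice paths. For $m\ge2$ it uses the uniform Mordell--Lang theorem.

The plan of the paper is this. Section~\ref{S-preliminary} fixes notation and lists the facts that we quote. Theorem~\ref{T-main isoperimetric} is established in Section~\ref{S-isoperimetric}. The two halves of Theorem~\ref{T-main E} occupy Sections~\ref{S-Ld} and \ref{S-Tdeg}. In Section~\ref{S-theta} we construct $D(X,G)$ and prove Theorem~\ref{T-main D}.

\section{Preliminaries} \label{S-preliminary}

Subspaces and their dimensions are taken over the ground field $k$, which is $\Cb$ whenever an abelian variety is present. For subspaces $V$ and $W$, we write $VW$ for the span of all products $vw$, and $V^n$ for the $n$-fold product. We put $\Nb=\{1,2,\dots\}$. The standard basis of $\Zb^r$ is $e_1,\dots,e_r$, and $\one=e_1+\dots+e_r$. A box such as $[0,n]^r$ is always a subset of $\Zb^r$.

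\subsection{Lower transcendence degree} \label{SS-Ld}

Let $D$ be a division algebra over $k$. The next definition is Zhang's \cite{Zhang98}.

\begin{definition} \label{D-Ld}
The {\it lower transcendence degree} $\Ld(D)$ is the supremum of the numbers $d>0$ for which there are a subframe $V$ of $D$ and $c>0$ with
$$\dim(VW)\ge\dim(W)+c\dim(W)^{1-1/d}$$
for all nonzero finite-dimensional subspaces $W$ of $D$. If there is no such $d$, then $\Ld(D)=0$.
\end{definition}

Taking $W=(k+bV)^n$ and noting that $\dim(k+bV)^{n+1}\ge\dim(VW)$, one obtains Zhang's inequality \cite{Zhang98}
\begin{equation} \label{E-Ld vs Tdeg}
\Ld(D)\le\Tdeg(D).
\end{equation}

\begin{lemma} \label{L-criterion}
Let $V$ be a subframe of $D$, and let $d\ge1$ and $c_1,c_2>0$. Suppose that for each $n\in\Nb$, every nonzero finite-dimensional subspace $W$ with $\dim(VW)\le(1+c_1/n)\dim(W)$ has dimension at least $c_2n^d$. Then $\Ld(D)\ge d$.
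\end{lemma}
\begin{proof}
Let $\dim(W)=N\ge1$, and let $n\in\Nb$ be least with $c_2n^d>N$. Then $n\le(1+c_2^{-1/d})N^{1/d}$, and the hypothesis gives $\dim(VW)>N+c_1N/n$.
\end{proof}

\subsection{Crossed products and leading terms} \label{SS-crossed product}

Let $G=\Zb^r$ act on a field $K\supseteq k$ by $k$-automorphisms $\sigma_g$. The crossed product $K\rtimes G=\bigoplus_{g\in G}Kt^g$ has the relations $t^gt^h=t^{g+h}$ and $t^gf=\sigma_g(f)t^g$ for $f\in K$. We abbreviate $t^{e_i}$ to $t_i$. As an iterated skew Laurent ring, $K\rtimes G$ is a noetherian domain. Its quotient division algebra is denoted by $K(G)$. By the Ore condition, every finite-dimensional subspace $W$ of $K(G)$ satisfies $bW\subseteq K\rtimes G$ for some nonzero $b\in K\rtimes G$.

Order $G$ lexicographically. The {\it leading term} $\lt(x)$ of a nonzero $x\in K\rtimes G$ is its nonzero homogeneous component of largest degree. The map $\lt$ is multiplicative, so it extends to a homomorphism from the multiplicative group of $K(G)$ to the group of nonzero homogeneous elements of $K\rtimes G$. For a finite-dimensional subspace $W$ of $K(G)$, let $\lt(W)$ be the span of the leading terms of its nonzero elements. This is a graded subspace $\bigoplus_g\lt(W)_g$ of $K\rtimes G$, and
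\begin{equation} \label{E-leading}
\dim\lt(W)=\dim(W),\qquad \lt(W)\lt(W')\subseteq\lt(WW').
\end{equation}
The inclusion follows from multiplicativity. For $W\subseteq K\rtimes G$ the equality holds because $\lt(W)$ is the associated graded space of $W$, and the general case follows from $\lt(bW)=\lt(b)\lt(W)$.

\subsection{Abelian varieties} \label{SS-abelian}

Our reference here is \cite{Mumford}. Let $X$ be a complex abelian variety of dimension $m$. It is {\it simple} if its only abelian subvarieties are $0$ and $X$. For a divisor $\Delta$ put
$$L(\Delta)=\{f\in\Cb(X)^\times:\divi(f)+\Delta\ge0\}\cup\{0\}.$$
For $g\in X(\Cb)$ we denote by $\sigma_g$ the pull-back of functions and divisors along $x\mapsto x+g$. The divisor $\sigma_g(\Delta)$ is numerically equivalent to $\Delta$. If $\Delta$ is ample, then the Riemann--Roch theorem reads
\begin{equation} \label{E-RR}
\dim L(\Delta)=(\Delta^m)/m!.
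\end{equation}

We need the following uniform version of Faltings' theorem \cite{Faltings}.

\begin{theorem} \label{T-ML}
Let $X$ be a simple complex abelian variety, $G$ a finitely generated subgroup of $X(\Cb)$, and $Z\neq X$ a Zariski closed subset. There is $B\in\Nb$ such that for every $x\in X(\Cb)$, at most $B$ elements $g\in G$ satisfy $x+g\in Z$.
\end{theorem}

Indeed, fix a polarization of $X$. By the theorem of Gao, Ge, and K\"uhne \cite[Theorem 1.1]{GGK}, the intersection of $G$ with an irreducible subvariety $Y$ is covered by translates of abelian subvarieties contained in $Y$, whose number is bounded in terms of $m$, the degree of $Y$, and the rank of $G$. We apply this to the components of $Z-x$. Their number and degrees do not depend on $x$, and the translates are points since $X$ is simple. For $m=1$ the set $Z$ is finite and Theorem~\ref{T-ML} is trivial.

\section{Linear isoperimetric inequality} \label{S-isoperimetric}

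This section is devoted to Theorem~\ref{T-main isoperimetric}. We begin with the inductive step of the linear infimum rule \cite[Lemma 6.3]{JL}, adapted so that the minimization takes place inside a prescribed subspace. Arguments of this kind also underlie Petridis' proof of Pl\"unnecke's inequality \cite{Pet} and its linear version by Lecouvey \cite{Lecouvey}.

Let $K\supseteq k$ be a field and let $M$ be a left $K$-vector space. Subspaces of $M$ are still understood to be $k$-linear subspaces.

\begin{lemma} \label{L-infimum}
Let $\varphi$ be an $\Rb$-valued function on the finite-dimensional subspaces of $M$ with these properties:
\begin{enumerate}
\item $\varphi(aW)=\varphi(W)$ for all $W$ and all $a\in K^\times$,
\item $\varphi(W+W')+\varphi(W\cap W')\le\varphi(W)+\varphi(W')$ for all $W$ and $W'$.
\end{enumerate}
Suppose that $\varphi(W_0)\le\varphi(W')$ for every subspace $W'\subseteq W_0$. Then $\varphi(UW_0)\le\varphi(W_0)$ for every nonzero finite-dimensional subspace $U$ of $K$.
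\end{lemma}
\begin{proof}
We induct on $\dim(U)$. The case $\dim(U)=1$ is (i). Otherwise write $U=U'\oplus ka$ with $a\ne0$. Then $U'W_0\cap aW_0=aW'$ for some $W'\subseteq W_0$, so
$$\varphi(UW_0)\le\varphi(U'W_0)+\varphi(W_0)-\varphi(W')\le\varphi(U'W_0)\le\varphi(W_0).$$
\end{proof}

\begin{lemma} \label{L-large subspace}
Let $U$ be a subframe of $K$, let $W$ be a finite-dimensional subspace of $M$, and let $\lambda>0$. There is a subspace $W_0\subseteq W$ such that
$$\dim(W_0)\ge\dim(W)-\frac{\dim(UW)-\dim(W)}{\lambda}$$
and $\dim(U^nW_0)\le(1+\lambda)^n\dim(W_0)$ for all $n\in\Nb$.
\end{lemma}
\begin{proof}
Define $\varphi(W')=\dim(UW')-(1+\lambda)\dim(W')$. Property (i) of Lemma~\ref{L-infimum} holds because $K$ is commutative. Property (ii) holds because $U(W'\cap W'')\subseteq UW'\cap UW''$. On the subspaces of $W$ the function $\varphi$ takes finitely many values; let $W_0$ be a subspace where it is least. Then
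$$-\lambda\dim(W_0)\le\varphi(W_0)\le\varphi(W)=\dim(UW)-\dim(W)-\lambda\dim(W),$$
which is the first assertion. Also $\varphi(W_0)\le\varphi(\{0\})=0$. So Lemma~\ref{L-infimum} gives $\varphi(U^nW_0)\le0$, that is, $\dim(U^{n+1}W_0)\le(1+\lambda)\dim(U^nW_0)$, for all $n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main isoperimetric}]
Put $N=\dim(W)$ and $\varepsilon=\frac1{4s(r+1)}$. Both $W$ and $t_iW$ lie in $VW$, so $\dim(W\cap t_iW)\ge N-\varepsilon N/n$. The space $W\cap t^{h+e_i}W$ contains the intersection of the two subspaces $W\cap t_iW$ and $t_i(W\cap t^hW)$ of $t_iW$. By induction,
\begin{equation} \label{E-almost invariant}
\dim(W\cap t^hW)\ge N-r\varepsilon N\qquad\text{for all }h\in[0,n]^r.
\end{equation}

Apply Lemma~\ref{L-large subspace} in $M=K(G)$ with $\lambda=1/n$. We get $W_0\subseteq W$ with $\dim(W_0)\ge N-\varepsilon N$ and $\dim(U^nW_0)\le3N$. Put
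$$W_1=W\cap\bigcap_{j=1}^st^{h_j}W_0,\qquad U_1=\sum_{j=1}^s\sigma_{h_j}(U)^n.$$
By \eqref{E-almost invariant}, each $W\cap t^{h_j}W_0$ has codimension at most $(r+1)\varepsilon N$ in $W$. Hence $\dim(W_1)\ge3N/4$. Since
$$\sigma_{h_j}(U)^nW_1\subseteq\sigma_{h_j}(U)^nt^{h_j}W_0=t^{h_j}U^nW_0,$$
we have $\dim(U_1W_1)\le3sN$. Now apply Lemma~\ref{L-large subspace} to $U_1$ and $W_1$ with $\lambda=12s$. This gives $W_2\subseteq W_1$ with $\dim(W_2)\ge N/2$ and $\dim(U_1^sW_2)\le(1+12s)^sN$.

Let $\Sigma=\{g\in G:\lt(W_2)_g\ne0\}$. By \eqref{E-leading}, $\lt(U_1^sW_2)$ contains $U_1^s\lt(W_2)$, and so
\begin{equation} \label{E-support}
(1+12s)^sN\ge|\Sigma|\dim(U_1^s)\ge|\Sigma|\dim\big(\sigma_{h_1}(U)^n\cdots\sigma_{h_s}(U)^n\big).
\end{equation}
It remains to bound $|\Sigma|$. For $h\in[0,n]^r$, the space $W\cap t^hW_2$ has dimension at least $N/2-r\varepsilon N\ge N/4$ by \eqref{E-almost invariant}, and its leading terms have degrees in $\Sigma+h$. Thus $\sum_{g\in\Sigma}\dim\lt(W)_{g+h}\ge N/4$. Summing over $h$ gives $|\Sigma|N\ge n^rN/4$. Together with \eqref{E-support} this proves the theorem.
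\end{proof}

\section{Lower transcendence degree for translations} \label{S-Ld}

Here we prove the first half of Theorem~\ref{T-main E}. From now on $X$ is a simple complex abelian variety of dimension $m$ and $K=\Cb(X)$. We identify the subgroup $G\subseteq X(\Cb)$ with $\Zb^r$, and put $E=E(X,G)=K(G)$. We also fix an effective very ample divisor $\Theta$ on $X$.

\begin{proposition} \label{P-Ld}
One has $\Ld(E)=r+m$.
\end{proposition}
\begin{proof}
Let $U$ be spanned by $1$ and a transcendence basis of $K$. Then $\dim(U^n)\ge n^m/m!$. Theorem~\ref{T-main isoperimetric} with $s=1$ and Lemma~\ref{L-criterion} give $\Ld(E)\ge r+m$.

For the reverse inequality, put
$$W_n=\bigoplus_{g\in[1,n]^r}t^gL(n\Theta).$$
By \eqref{E-RR}, $\dim(W_n)=n^{r+m}(\Theta^m)/m!$. For $x\in E$ let $\partial_n(x)=\dim(xW_n+W_n)-\dim(W_n)$. From $(x+y)W_n\subseteq xW_n+yW_n$ and $xyW_n\subseteq x(yW_n+W_n)$ we see that $\partial_n(x+y)$ and $\partial_n(xy)$ are at most $\partial_n(x)+\partial_n(y)$. Moreover $\partial_n(x^{-1})=\partial_n(x)$ for $x\neq0$. Therefore the elements $x$ with $\partial_n(x)=O(n^{r+m-1})$ form a division subalgebra $E'$ of $E$. It contains each $t_i$, because $\partial_n(t_i)=\dim(W_n)/n$.

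Let $f\in K^\times$ have polar divisor $P$. Since $ft^g=t^g\sigma_{-g}(f)$, left multiplication by $f$ sends the subspace $\bigoplus_{g\in[1,n]^r}t^gL(n\Theta-\sigma_{-g}(P))$ of $W_n$ into $W_n$. When $n$ is so large that $n\Theta-P$ is ample, all the divisors $n\Theta-\sigma_{-g}(P)$ are ample, and \eqref{E-RR} gives
$$\partial_n(f)\le n^r\,\frac{(n\Theta)^m-(n\Theta-P)^m}{m!}=O(n^{r+m-1}).$$
Hence $K\subseteq E'$ and $E'=E$. For any subframe $V$ of $E$, summing over a basis of $V$ yields $\dim(VW_n)-\dim(W_n)=O(n^{r+m-1})$. So no $d>r+m$ is admissible in Definition~\ref{D-Ld}.
\end{proof}

\section{Gelfand--Kirillov transcendence degree for translations} \label{S-Tdeg}

The aim of this section is the second half of Theorem~\ref{T-main E}. We keep the notation of Section~\ref{S-Ld}.

\subsection{Upper bound} \label{SS-upper}

\begin{proposition} \label{P-upper}
One has $\Tdeg(E)\le r+rm$.
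\end{proposition}
\begin{proof}
Let $V$ be a subframe of $E$. Choose $b\ne0$ with $bV\subseteq K\rtimes G$. After multiplying $b$ on the left by a large power of $t^{\one}$, we have
$$bV\subseteq\sum_{g\in[1,q]^r}L(P)t^g$$
for some $q\in\Nb$ and some effective ample divisor $P$. Let $l\le n$ and $g_1,\dots,g_l\in[1,q]^r$. The partial sums $g_1+\dots+g_j$ for $0\le j<l$ are distinct points of $[0,qn]^r$. Hence
$$L(P)t^{g_1}\cdots L(P)t^{g_l}\subseteq L(P_n)t^{g_1+\dots+g_l},\qquad\text{where } P_n=\sum_{g\in[0,qn]^r}\sigma_g(P).$$
The divisor $P_n$ is numerically equivalent to $(qn+1)^rP$. So by \eqref{E-RR},
$$\dim(\Cb+bV)^n\le(qn+1)^r\dim L(P_n)=(qn+1)^{r+rm}(P^m)/m!.$$
\end{proof}

\subsection{Poles along lattice paths} \label{SS-paths}

Assume in this subsection that $r\ge2$. Let $\Delta$ be a very ample divisor on $X$, not necessarily effective, and put $U=L(\Delta)$. We shall prove the following growth estimate.

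\begin{proposition} \label{P-growth}
There are $q\in\Nb$ and $c>0$ such that for all large $n$,
$$\dim(\Cb+Ut_1+\dots+Ut_r)^{qn}\ge cn^{r+rm}.$$
\end{proposition}

We first fix the constants. Take a basis $\cB$ of $U$. Let $P$ be the sum of the zero divisors and the polar divisors of all $u\in\cB$, and let $Z$ be the support of $P$. The elements of $\cB$ generate the sheaf $\cO_X(\Delta)$, so $Z$ contains the support of $\Delta$. Take $B$ for $Z$ and $G$ as in Theorem~\ref{T-ML}. Take $C\in\Nb$ such that $C\Delta-P$ is ample, and put $J=2+3B+2BC$. Let $n$ be any integer in $\Nb$ with
\begin{equation} \label{E-n large}
n^{r-1}\ge2CJ,
\end{equation}
and put $M=Jrn$.

For $i\ge0$ let $Q_i$ be the box $[iM,(i+1)M]^r$ with its top corner $(i+1)M\one$ removed. These sets are pairwise disjoint. A {\it path} in $Q_i$ is a set $\gamma=\{g_0,\dots,g_{rM-1}\}$ such that $g_0=iM\one$ and, on putting $g_{rM}=(i+1)M\one$, every step $g_{l+1}-g_l$ is one of $e_1,\dots,e_r$. A {\it monomial} of $Q_i$ is a function of the form
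$$\prod_{g\in\gamma}\sigma_g(u_g)\in K^\times,$$
where $\gamma$ is a path in $Q_i$ and each $u_g$ lies in $\cB$. Let $U_i$ be the span of the monomials of $Q_i$. The relations of the crossed product give
\begin{equation} \label{E-words}
U_0U_1\cdots U_{l-1}\,t^{lM\one}\subseteq(Ut_1+\dots+Ut_r)^{lrM}\qquad\text{for all }l\in\Nb.
\end{equation}

The first lemma is combinatorial. It will be applied to the orders of poles along a single prime divisor.

\begin{lemma} \label{L-lanes}
For each $i$ there are a path $\gamma_0$ in $Q_i$ and subsets $\Sigma_1,\Sigma_2\subseteq Q_i$ with
$$|\Sigma_1|=(1+2C)Br^2n^r,\qquad|\Sigma_2|=2Br^2n^r$$
such that the following holds. For every function $\omega:Q_i\to\Zb$ which is nonzero at no more than $B$ points,
$$\max_\gamma\sum_{g\in\gamma}\omega(g)\ge\frac1B\Big(\sum_{g\in\Sigma_1}\omega(g)-\sum_{g\in\Sigma_2}|\omega(g)|\Big)-\sum_{g\in\gamma_0}|\omega(g)|,$$
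where $\gamma$ runs through the paths in $Q_i$.
\end{lemma}
\begin{proof}
By translation we may assume $i=0$. Let $\gamma_0$ be the path whose steps are $e_1,\dots,e_r$, repeated cyclically. The {\it level} of a point of $\Zb^r$ is the sum of its coordinates. For $0\le p<J$, {\it block $p$} consists of the points whose level is at least $pr^2n$ and less than $(p+1)r^2n$. The path $\gamma_0$ enters block $p$ at the point $prn\one$.

Let $\Omega$ be the set of points of level $0$ whose first $r-1$ coordinates lie in $[0,n-1]$. Then $|\Omega|=n^{r-1}>B$. We call the sets $\gamma_0+w$ for $w\in\Omega$ {\it lanes}. They are pairwise disjoint, because $\gamma_0$ has at most one point on each level. So each block contains exactly $r^2n^r$ points of lanes.

For $w\in\Omega$ the vectors $rn\one+w$ and $rn\one-w$ have nonnegative coordinates. Hence for any $0\le p_1<p_2<J$ there is a path $\gamma(p_1,p_2,w)$ in $Q_0$ which follows $\gamma_0$ before block $p_1$, follows $\gamma_0+w$ strictly between blocks $p_1$ and $p_2$, and follows $\gamma_0$ after block $p_2$. In particular, all points of lanes in blocks $1,\dots,J-2$ belong to $Q_0$. Let $\Sigma_1$ consist of those in blocks $B+1,\dots,J-2-B$, and let $\Sigma_2$ consist of those in the remaining $2B$ of these blocks. The two sets have the stated sizes.

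Now let $\omega$ be given. It vanishes identically on all but at most $B$ blocks. So we can choose $p_1\le B$ and $p_2\ge J-1-B$ such that $\omega$ vanishes on blocks $p_1$ and $p_2$. Let $S(w)$ be the sum of $\omega$ over the part of $\gamma_0+w$ strictly between these two blocks. Then
$$\sum_{g\in\gamma(p_1,p_2,w)}\omega(g)\ge S(w)-\sum_{g\in\gamma_0}|\omega(g)|.$$
At most $B$ of the numbers $S(w)$ are nonzero, and hence at least one of them is zero. Therefore
$$\max_{w\in\Omega}S(w)\ge\frac1B\sum_{w\in\Omega}S(w)\ge\frac1B\Big(\sum_{g\in\Sigma_1}\omega(g)-\sum_{g\in\Sigma_2}|\omega(g)|\Big).$$
\end{proof}

Call an irreducible closed subvariety $Y\subseteq X$ {\it free for $Q_i$} if $Y+g\not\subseteq Z$ for all $g\in Q_i$. In that case each $\sigma_g(u)$ with $g\in Q_i$ and $u\in\cB$ is a unit at the generic point of $Y$. So the elements of $U_i$ can be restricted to $Y$, and the monomials restrict to nonzero functions. Applying Theorem~\ref{T-ML} to one point of $Y$, we see that for every irreducible closed subvariety $Y$,
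\begin{equation} \label{E-few}
|\{g\in G:Y+g\subseteq Z\}|\le B.
\end{equation}
In particular, $Y$ is free for all but at most $B$ of the sets $Q_i$.

\begin{lemma} \label{L-new poles}
Let $Y$ be free for $Q_i$ and of dimension $j\ge1$, and let $\tilde Y$ be its normalization. For some $N\ge n^r/C$ there are monomials $f_1,\dots,f_N$ of $Q_i$ and prime divisors $z_1,\dots,z_N$ on $\tilde Y$ such that
$$\ord_{z_a}(f_a)<\ord_{z_a}(f_{a'})\qquad\text{whenever }1\le a'<a\le N.$$
\end{lemma}
\begin{proof}
Let $\nu:\tilde Y\to X$ be the natural finite map and put $H=\nu^*\cO_X(\Delta)$. This is an ample line bundle, so $\delta=(H^j)$ is positive. For a prime divisor $z$ on $\tilde Y$ put $\deg(z)=(H^{j-1}\cdot z)>0$, and extend $\deg$ linearly. Principal divisors have degree zero. For $g\in Q_i$ define
$$\omega_z(g)=\max_{u\in\cB}\big(-\ord_z(\sigma_g(u))\big).$$
Since $Y$ is free for $Q_i$, the divisors $\nu^*\sigma_g(\Delta)$ and $\nu^*\sigma_g(P)$ are defined. The first equals $\sum_z\omega_z(g)z$, because the functions $\sigma_g(u)$ generate its sheaf. The coefficient of the second at $z$ is at least $\sum_{u\in\cB}|\ord_z(\sigma_g(u))|$. Translation preserves numerical classes and $C\Delta-P$ is ample, so for every $g\in Q_i$ we get
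\begin{gather}
\sum_z\omega_z(g)\deg(z)=\delta, \label{E-mean}\\
\sum_z|\omega_z(g)|\deg(z)\le\sum_z\sum_{u\in\cB}|\ord_z(\sigma_g(u))|\deg(z)\le C\delta. \label{E-variation}
\end{gather}

Let $\Pi$ be the coefficientwise maximum of the divisors $-\divi(f)$ on $\tilde Y$, where $f$ runs through the monomials of $Q_i$. Its coefficient at $z$ is $\max_\gamma\sum_{g\in\gamma}\omega_z(g)$. By \eqref{E-few} applied to $\nu(z)$, each function $\omega_z$ is nonzero at no more than $B$ points. We apply Lemma~\ref{L-lanes} to $\omega_z$, multiply by $\deg(z)$, and sum over $z$. Using \eqref{E-mean}, \eqref{E-variation}, $|\gamma_0|=Jr^2n$, and \eqref{E-n large}, we obtain
\begin{equation} \label{E-total}
\deg(\Pi)\ge\frac{\delta}{B}\big(|\Sigma_1|-C|\Sigma_2|\big)-C\delta Jr^2n=\delta r^2(n^r-CJn)\ge2\delta n^r.
\end{equation}

Any path in $Q_i$ can be turned into any other by repeatedly swapping two consecutive steps, and each swap changes at most one point of the path. We can therefore list all the monomials of $Q_i$, with repetitions allowed, as $F_0,F_1,\dots,F_T$ so that each $F_l/F_{l-1}$ has the form $\sigma_g(u)/\sigma_{g'}(u')$ with $g,g'\in Q_i$ and $u,u'\in\cB$. Let $\Pi_l$ be the coefficientwise maximum of $-\divi(F_0),\dots,-\divi(F_l)$. Then $\deg(\Pi_0)=0$ and $\Pi_T=\Pi$. The coefficient of $\Pi_l-\Pi_{l-1}$ at $z$ lies between $0$ and $|\ord_z(F_l/F_{l-1})|$, so \eqref{E-variation} gives
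$$0\le\deg(\Pi_l)-\deg(\Pi_{l-1})\le2C\delta.$$
By \eqref{E-total} there are at least $n^r/C$ indices $l$ with $\Pi_l\ne\Pi_{l-1}$. For each such $l$ there is a prime divisor along which $F_l$ has strictly smaller order than all of $F_0,\dots,F_{l-1}$. These monomials and prime divisors are as required.
\end{proof}

For a finite set $I$ of nonnegative integers put $U_I=\prod_{i\in I}U_i$, with $U_\emptyset=\Cb$. Put $\kappa=2^{-m(B+1)}/C$.

\begin{lemma} \label{L-induction}
Let $Y\subseteq X$ be an irreducible closed subvariety of dimension $j$. Let $|I|=j(B+1)$, and suppose that $Y$ is free for $Q_i$ for all $i\in I$. Then the image $U_I|_Y$ of $U_I$ in $\Cb(Y)$ has dimension at least $(\kappa n^r)^j$.
\end{lemma}
\begin{proof}
We induct on $j$. The case $j=0$ is clear. Let $j\ge1$. Pick $i\in I$, and take $f_a$ and $z_a$ from Lemma~\ref{L-new poles}. The image $Y_a$ of $z_a$ in $Y$ has dimension $j-1$. By \eqref{E-few} there is a subset $I_a\subseteq I\setminus\{i\}$ of size $(j-1)(B+1)$ such that $Y_a$ is free for $Q_{i'}$ for all $i'\in I_a$. The set $I$ has at most $2^{m(B+1)}$ subsets. So there is a set $A$ of at least $\kappa n^r$ indices $a$ for which $I_a$ is one and the same set $I'$.

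For $a\in A$ consider the subspace
$$W_a=\sum_{a'\in A,\ a'\le a}f_{a'}\,U_{I'}|_Y$$
of $\Cb(Y)$. The elements of $U_{I'}|_Y$ are regular along $z_a$, and $f_{a'}/f_a$ vanishes along $z_a$ for $a'<a$. Hence $w\mapsto(w/f_a)|_{z_a}$ is a well-defined linear map $W_a\to\Cb(z_a)$. It kills the summands with $a'<a$, and its image is $U_{I'}|_{Y_a}\subseteq\Cb(Y_a)\subseteq\Cb(z_a)$. By the inductive hypothesis,
$$\dim(W_{\max A})\ge\sum_{a\in A}\dim(U_{I'}|_{Y_a})\ge(\kappa n^r)^j.$$
Finally, choose one monomial of $Q_{i'}$ for each $i'\in I\setminus(I'\cup\{i\})$. Multiplication by their product embeds $W_{\max A}$ into $U_I|_Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-growth}]
Put $l=m(B+1)$ and $I=\{0,\dots,l-1\}$. The variety $X$ is free for every $Q_i$, so $\dim(U_I)\ge\kappa^mn^{rm}$ by Lemma~\ref{L-induction}. Write $V_0=\Cb+Ut_1+\dots+Ut_r$. For each $h\in[0,n]^r$ the space $V_0^{rn}$ contains a nonzero homogeneous element $x_h$ of degree $h$. By \eqref{E-words}, the spaces $U_It^{lM\one}x_h$ lie in $V_0^{lrM+rn}$. They are homogeneous of distinct degrees. So the proposition holds with $q=lJr^2+r$ and $c=\kappa^m$, neither of which depends on $n$.
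\end{proof}

\subsection{Lower bound} \label{SS-lower}

\begin{proof}[Proof of Theorem~\ref{T-main E}]
In view of Propositions~\ref{P-Ld} and \ref{P-upper}, we only have to show $\Tdeg(E)\ge r+rm$. For $r=1$ this follows from \eqref{E-Ld vs Tdeg}. Let $r\ge2$, and consider the subframe
$$V=L(\Theta)+L(\Theta)t_1+\dots+L(\Theta)t_r.$$
Let $b$ be any nonzero element of $E$, and write $\lt(b)=ft^g$. Put $\Delta=\sigma_g(\Theta)-\divi(f)$. This divisor is very ample, and $L(\Delta)=f\sigma_g(L(\Theta))$. Thus $\lt(\Cb+bV)$ contains $\Cb$ and the spaces $L(\Delta)t^v$ for $v=g,g+e_1,\dots,g+e_r$.

These $r+1$ vectors generate $\Zb^r$, so among them there are $r$ linearly independent ones, say $v_1,\dots,v_r$. Apply Proposition~\ref{P-growth} to $\Delta$ and the subgroup of $X(\Cb)$ with basis $v_1,\dots,v_r$. By \eqref{E-leading} we get $q\in\Nb$ and $c>0$ such that
$$\dim(\Cb+bV)^{qn}\ge\dim\Big(\Cb+\sum_{i=1}^rL(\Delta)t^{v_i}\Big)^{qn}\ge cn^{r+rm}$$
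for all large $n$. As $b$ was arbitrary, $\Tdeg(E)\ge r+rm$.
\end{proof}

\section{Extension by theta functions} \label{S-theta}

We now construct $D(X,G)$ and prove Theorem~\ref{T-main D}.

Write $X=\Cb^m/\Lambda$. Lifting a basis of $G$ to $\Cb^m$, we regard $G=\Zb^r$ as a subgroup of $\Cb^m$. For $g\in\Cb^m$ and a meromorphic function $f$ on $\Cb^m$, put $\sigma_g(f)(z)=f(z+g)$. This extends the action of $G$ on the field $K$ of $\Lambda$-periodic meromorphic functions.

Let $\cL$ be a very ample line bundle on $X$. By the Appell--Humbert theorem \cite{Mumford}, it is given by a factor of automorphy
$$a_\lambda(z)=\chi(\lambda)\exp\big(\pi H(z,\lambda)+\tfrac\pi2H(\lambda,\lambda)\big),\qquad\lambda\in\Lambda,$$
where $|\chi(\lambda)|=1$ and $H$ is a positive definite Hermitian form, linear in its first variable. For $j\in\Nb$ and $h\in\Cb^m$, let $T(j,h)$ be the space of entire functions $\theta$ on $\Cb^m$ with
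$$\theta(z+\lambda)=a_\lambda(z)^j\exp(\pi H(h,\lambda))\,\theta(z)\qquad\text{for all }\lambda\in\Lambda.$$
Thus $T(j,0)=H^0(X,\cL^{j})$. We put $T=T(1,0)$. Since $\cL$ is very ample, the ratios of elements of $T$ generate the field $K$.

\begin{lemma} \label{L-theta}
These spaces have the following properties.
\begin{enumerate}
\item $T(j,h)T(j',h')\subseteq T(j+j',h+h')$ and $\sigma_g(T(j,h))=T(j,h+jg)$.
\item $\dim T(j,h)=j^m\dim(T)$, and $\dim(T^j)\ge j^m/m!$.
\item For fixed $j$, the spaces $T(j,h)$ with $h\in\Cb^m$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). This follows from the definition and the identity $a_\lambda(z+g)=a_\lambda(z)\exp(\pi H(g,\lambda))$.

(ii). By (i) we have $T(j,h)=\sigma_{h/j}(T(j,0))$, so the first claim follows from \eqref{E-RR}. There are $\theta_0,\dots,\theta_m\in T$ such that $\theta_1/\theta_0,\dots,\theta_m/\theta_0$ are algebraically independent. The monomials of degree $j$ in $\theta_0,\dots,\theta_m$ are then linearly independent, which gives the second claim.

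(iii). Each $T(j,h)$ is a joint eigenspace of the operators $\theta\mapsto a_\lambda^{-j}\sigma_\lambda(\theta)$, $\lambda\in\Lambda$, with eigenvalues $\exp(\pi H(h,\lambda))$. The absolute values of these eigenvalues determine $h$, because the real part of $H$ is nondegenerate and $\Lambda$ spans $\Cb^m$ over $\Rb$.
\end{proof}

Let $y$ be an indeterminate over the field of meromorphic functions on $\Cb^m$, and let $G$ fix $y$. Denote by $R$ the $\Cb$-algebra generated by the spaces $\sigma_g(T)y$ for $g\in G$, and by $F$ its field of fractions. The field $F$ is $G$-invariant and contains $K$. We define
$$D(X,G)=F(G).$$
The inclusion $K\rtimes G\subseteq F\rtimes G$ extends to an inclusion $E(X,G)\subseteq D(X,G)$. As a division algebra, $D(X,G)$ is generated by the subframe
$$V_0=\Cb+Ty+\sum_{i=1}^r(\Cb t_i+\Cb t_i^{-1}),$$
and $\bigcup_nV_0^n=\bigoplus_{g\in G}Rt^g$.

\begin{proof}[Proof of Theorem~\ref{T-main D}]
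Write $D=D(X,G)$ and $d=3r+m+1$. By \eqref{E-Ld vs Tdeg} it is enough to show $\Tdeg(D)\le d$ and $\Ld(D)\ge d$.

The space $V_0^n$ is spanned by elements $\sigma_{g_1}(\theta_1)\cdots\sigma_{g_j}(\theta_j)y^jt^g$ with $0\le j\le n$, $\theta_1,\dots,\theta_j\in T$, and $g,g_1,\dots,g_j\in[-n,n]^r$. So by Lemma~\ref{L-theta}.(i),
$$V_0^n\subseteq\sum_{g\in[-n,n]^r}\Big(\Cb+\sum_{j=1}^n\ \sum_{h\in[-n^2,n^2]^r}T(j,h)y^j\Big)t^g.$$
By Lemma~\ref{L-theta}.(ii) this gives $\dim(V_0^n)=O(n^r\cdot n\cdot n^{2r}\cdot n^m)=O(n^d)$. Now let $V$ be any subframe of $D$. Choose $b_1\neq0$ with $b_1V\subseteq F\rtimes G$, and then a nonzero $b_2\in R$ with $b_2b_1V\subseteq\bigoplus_gRt^g$. For $b=b_2b_1$ we have $\Cb+bV\subseteq V_0^l$ for some $l$, and so $\dim(\Cb+bV)^n=O(n^d)$. Hence $\Tdeg(D)\le d$.

For the lower bound we apply Theorem~\ref{T-main isoperimetric} to the field $F$ and the subframe $U=\Cb+Ty$. We take $s=2r+1$, and for $h_1,\dots,h_s$ we take $0,e_1,\dots,e_r,ne_1,\dots,ne_r$. Fix a nonzero $\theta\in T$. For $1\le j\le n$ and $p,q\in[0,n-1]^r$, the product $\sigma_{h_1}(U)^n\cdots\sigma_{h_s}(U)^n$ contains
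$$(Ty)^j\prod_{i=1}^r\sigma_{e_i}(\theta y)^{p_i}\sigma_{ne_i}(\theta y)^{q_i}\subseteq T(j',p+nq)y^{j'},\qquad j'=j+\sum_{i=1}^r(p_i+q_i).$$
The pair $(j',p+nq)$ determines $(j,p,q)$. So by Lemma~\ref{L-theta}.(iii) these subspaces are linearly independent, and by Lemma~\ref{L-theta}.(ii),
$$\dim\big(\sigma_{h_1}(U)^n\cdots\sigma_{h_s}(U)^n\big)\ge n^{2r}\sum_{j=1}^n\frac{j^m}{m!}\ge\frac{n^{2r+m+1}}{(m+1)!}.$$
Theorem~\ref{T-main isoperimetric} and Lemma~\ref{L-criterion} now give $\Ld(D)\ge d$.

Combining this with Theorem~\ref{T-main E}, we find
$$\Tdeg(E(X,G))-\Tdeg(D(X,G))=(r+rm)-(3r+m+1)=(r-1)(m-2)-3.$$
\end{proof}

Our examples leave two weaker forms of monotonicity undecided.

\begin{question} \label{Q-weaker}
Let $E\subseteq D$ be division algebras over $k$. If $\Tdeg(D)$ is finite, must $\Tdeg(E)$ be finite? If $D$ is finite-dimensional over $E$ on both sides, must $\Tdeg(E)\le\Tdeg(D)$?
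\end{question}

\end{document}
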